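\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Hone}{\mathcal H^{(1)}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\tL}{\tilde L}
\newcommand{\tP}{\tilde P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pout}{\Phi^{\rm out}}
\newcommand{\Pin}{\Phi^{\rm in}}
\newcommand{\bp}{\mathbf p}

\begin{document}
\title{Poincar\'e Covariance, Spin and Statistics\\ from Locality in Interacting Massive Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
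\maketitle

\begin{abstract}
We show that Lorentz symmetry need not be postulated in a massive local quantum theory whose particles interact. The input is locality, translation covariance and the spectrum condition in $d\ge3$, for Bose, Fermi or anyonic fields localized in space-like cones. If the mass shells are isolated and finitely degenerate, and no two-particle state escapes scattering, then the particles have Wigner spins which obey the spin-statistics relation. If the theory is also asymptotically complete, its field algebras are Poincar\'e covariant and have the Bisognano--Wichmann property, up to a displacement of the wedges which is absent for additive nets. Anyons satisfy the interaction hypothesis automatically.
\end{abstract}

\section{Introduction}

The spin-statistics theorem asserts that
\begin{equation}\label{SS}
e^{2\pi is}=\omega
\end{equation}
for a particle of spin $s$ and statistics phase $\omega$. For massive particles it is due to Doplicher, Haag and Roberts \cite{DHR} in the case of compactly localized charges, to Buchholz and Epstein \cite{BuEp} for charges localized in space-like cones, and to Mund \cite{Mu09} for braid group statistics in three dimensions. The two sides of \eqref{SS} rest on different hypotheses. The theory of statistics needs locality, translations and the spectrum condition \cite{BF}. The spin needs a representation of the Lorentz group, and all these proofs assume that such a representation acts covariantly on the local algebras.

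It is an old question how much of this last assumption is contained in the others. Borchers and Buchholz \cite{BB}, and Bros and Epstein \cite{BrEp}, showed that locality and the spectrum condition force dispersion laws and thresholds to be Lorentz invariant. Wightman functions are then finite sums of covariant ones \cite{BEG}. In two dimensions, Borchers' theorem \cite{Bo92} supplies the boosts themselves, as the modular group of a wedge algebra. In $d\ge3$, however, there are free counterexamples to covariance \cite{Y,GY}. The known constructions of the Poincar\'e group from modular data \cite{BGL,GL,BDFS} therefore assume that these data act geometrically on the net.

Here we prove that interaction can replace this assumption. We consider a translation covariant local theory with finitely many types of massive particles, and suppose that no two-particle state passes without scattering. We show that the single particle space then carries a representation of the covering of the Poincar\'e group, and that the spins so defined satisfy \eqref{SS}. If the theory is asymptotically complete, the representation extends to the whole Hilbert space and acts covariantly on the field algebras. In particular, an additive, Haag dual Haag--Kastler net of this kind is Poincar\'e covariant. For anyons, that is for Abelian statistics with $\omega\ne\pm1$, the interaction hypothesis follows from the commutation relations. Thus a massive anyon has a spin obeying \eqref{SS}, although not even rotation symmetry is assumed.

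The Bisognano--Wichmann property comes out together with covariance. For asymptotically complete massive theories it was obtained by Mund \cite{Mu01,Mu10}, with Poincar\'e covariance as a hypothesis. Our results do not replace those of \cite{Mu09,Mu10} for plektons, since we use a field algebra and do not treat non-Abelian braid statistics.

The proof starts from the idea, used in \cite{Mu01}, that modular groups of wedges act multiplicatively on scattering states. We construct these states by the wedge-local method of \cite{BBS} and Duell \cite{Du}. The group generated by all wedge modular groups is an extension of the Lorentz group, and its kernel consists of measurable symmetries of the scattering amplitudes. An argument of Coleman--Mandula type \cite{CM}, which here has to work without any regularity, shows that this kernel is finite-dimensional. Analytic continuation in the boost parameter, in the spirit of \cite{BuEp,GL,Mu09}, then reduces it to the translations. That anyons scatter is a theorem of Bros and Mund \cite{BM}. We need it for every polarization, and derive it from the same mechanism, the dependence of scattering states on the direction of the strings \cite{FGR}.

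Section \ref{sec2} fixes the framework and summarizes the results. Section \ref{sec3} treats scattering states, and Section \ref{sec4} constructs the Poincar\'e group on the single particle space. The spin-statistics theorem is proved in Section \ref{sec5} and the covariance theorem in Section \ref{sec6}. Two appendices discuss the assumptions and solve a functional equation.

\section{Framework, Assumptions and Results}\label{sec2}

\paragraph{Wedges.}
Let $d\ge3$, let $\tL$ be the universal covering of the proper orthochronous Lorentz group, and let $\tP=\RR^d\rtimes\tL$. We write $\Lambda_*(t)$ for the boosts in the $x^1$-direction and $r(\varphi)$ for the rotations in the $(x^1,x^2)$-plane, both as subgroups of $\tL$, and put $W_*=\{x^1>|x^0|\}$. A \emph{wedge} is a point of the universal covering of the manifold of Lorentz transforms of $W_*$. For $d\ge4$ this is just a region, and for $d=3$ it is a region with a winding number. For $W=\Lambda W_*$ we put
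\[
\Lambda_W(t)=\Lambda\Lambda_*(t)\Lambda^{-1}=\exp tX_W,\qquad W'=\Lambda r(\pi)W_* .
\]
The reflection $j_W$ is $-1$ on the boost plane of $W$ and $+1$ on its edge. Conjugation by $j_W$ lifts to an automorphism $\sigma_W$ of $\tL$.

The Lie algebra of $\tL$ is simple, so it is spanned by the $X_W$ with $W$ in any non-empty open set. Hence:
\begin{itemize}
\item[($*$)] Every $\Lambda$ near $1$ is a product of boosts belonging to finitely many fixed wedges from that set, with small parameters depending continuously on $\Lambda$.
\end{itemize}

\paragraph{States and Fields.}
The separable Hilbert space $\cH=\bigoplus_{\gamma\in\Gamma}\cH_\gamma$ is graded by a countable Abelian group of charges. The translations $U(x)=e^{ix\cdot P}$ preserve the grading, have their spectrum in the closed forward light cone, and fix a unit vector $\Omega\in\cH_0$. For every wedge there is a von Neumann algebra $\cF(W)$, generated by its subspaces $\cF_\gamma(W)$ of operators of charge $\gamma$. We write $F(x)=U(x)FU(-x)$ and $\cF(W+x)=U(x)\cF(W)U(-x)$, and require:
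\begin{itemize}
\item[(F1)] $\cF(W+x)\subset\cF(W)$ for $x\in\overline W$.
\item[(F2)] Every wedge has a neighbourhood $\cU$ such that $\Omega$ is cyclic for $\bigcap_{W\in\cU}\cF(W)$.
\end{itemize}
Condition (F2) follows from the Reeh--Schlieder property for space-like cones. No action of $\tL$ on $\cH$ is assumed.

\paragraph{Statistics.}
There is a bicharacter $\eps$ of $\Gamma$ such that
\begin{itemize}
\item[(F3)] $GF=\eps(\delta,\gamma)FG$ for $F\in\cF_\gamma(W)$ and $G\in\cF_\delta(W')$.
\end{itemize}
The statistics phase of the charge $\gamma$ is $\omega_\gamma=\eps(\gamma,\gamma)$, in agreement with the convention of \cite{Mu09}. The monodromy is $M(\gamma,\delta)=\eps(\gamma,\delta)\eps(\delta,\gamma)$. It can be non-trivial only for $d=3$.

For $F,G$ as in (F3), define the Klein transform $G^\kappa$ to be $\eps(\delta,\beta)^{-1}G$ on $\cH_\beta$. Then
\begin{equation}\label{klein}
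G^\kappa\in\cF(W)',\qquad G^\kappa\Omega=G\Omega,\qquad (G^\kappa)^*\Omega=\omega_\delta^{-1}G^*\Omega .
\end{equation}
Likewise, the operator $\eps(\beta,\gamma)F$ on $\cH_\beta$ lies in $\cF(W')'$ and agrees with $F$ on $\Omega$. It follows that (F2) also holds for the commutants, and that $\Omega$ is separating for $\cF(W)$.

\paragraph{Modular Groups.}
Let $\Delta_W,J_W$ be the modular objects of $(\cF(W),\Omega)$. The operator $\Delta_W$ preserves the charge and $J_W$ reverses it. Borchers' theorem \cite{Bo92} states that
\begin{equation}\label{borchers}
\Delta_W^{-it/2\pi}U(x)\Delta_W^{it/2\pi}=U(\Lambda_W(t)x),\qquad J_WU(x)J_W=U(j_Wx).
\end{equation}
Let $\cG$ be the group of pairs $(V,\Lambda)$ generated by all $(U(x),1)$ and all $(\Delta_W^{-it/2\pi},\Lambda_W(t))$. It maps onto $\tL$. We denote the kernel by $\cK$; its elements commute with the translations.

\paragraph{Assumptions on the Particle Spectrum.}
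We consider a finite list of particle types $a=(\gamma_a,m_a)$, which contains the conjugate $\bar a=(-\gamma_a,m_a)$ of each of its members.
\begin{itemize}
\item[(A1)] The mass operator is bounded away from zero on $\cH_0\ominus\CC\Omega$.
\item[(A2)] $m_a>0$ is an isolated eigenvalue of the mass operator on $\cH_{\gamma_a}$, and the translations have finite spectral multiplicity on the eigenspace $\Hone_a$.
\end{itemize}
By \eqref{borchers}, (A2) for $a$ implies (A2) for $\bar a$. Moreover, the spectral measure class and the multiplicity function are Lorentz invariant. Hence $\Hone_a\cong L^2(H_a)\otimes\CC^{n_a}$, where $H_a$ is the mass hyperboloid with its invariant measure. We put $\Hone=\bigoplus_a\Hone_a$. The projection $E^{(1)}$ onto this space commutes with $\cG$ and with all $J_W$.

The remaining assumptions refer to the scattering states of Section \ref{sec3}. A two-particle wave function $\psi\ne0$ \emph{passes freely} if, for every bounded function $f$ of the two momenta, the incoming and the outgoing state with wave function $f\psi$ coincide. The precise formula is \eqref{free}. Two types \emph{interact} if none of their two-particle wave functions passes freely.
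\begin{itemize}
\item[(A3)] Each type interacts with itself, and any two types are joined by a chain of interacting pairs.
\item[(A4)] $\Omega$ and the outgoing scattering states span $\cH$.
\end{itemize}
Assumption (A3) is a measure-theoretic form of the Coleman--Mandula hypothesis that $S-1$ annihilates no two-particle plane wave. For a single self-conjugate type with $n_a=1$, it says that there is two-particle scattering at almost all momenta.

\paragraph{Results.}
Under (A1)--(A3), the space $\Hone$ carries a representation of $\tP$ whose boosts are given by the modular groups (Proposition \ref{BW1}), and its spins satisfy \eqref{SS} (Theorem \ref{T1}). Types with non-trivial monodromy always interact (Corollary \ref{anyon}), so an anyon needs only (A1) and (A2). If (A4) holds as well, then $\cF(W)=\cN(W+x_W)$ for a Poincar\'e covariant net $\cN$ with the Bisognano--Wichmann property and twisted duality (Theorem \ref{T2}). The displacements $x_W$ can be taken to vanish if there is an additive net of local observables (Corollary \ref{additive}).

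\section{Scattering States and the Aharonov--Bohm Limit}\label{sec3}

In this section we assume (A1) and (A2). Fix $W$, choose coordinates in which $W=W_*$, and let $\vartheta_W(p)=\operatorname{artanh}(p^1/p^0)$ be the rapidity. A \emph{box for $W$} is a product $Q=Q_1\times\dots\times Q_N$ of bounded open sets $Q_i\subset H_{a_i}$ such that $\vartheta_W$ is larger on $\overline{Q_i}$ than on $\overline{Q_{i+1}}$. Let $\cH(Q)\subset\Hone_{a_1}\otimes\dots\otimes\Hone_{a_N}$ consist of the wave functions supported in $Q$.

Let $F$ have charge $\gamma_a$, and let $\hat f$ be smooth with support in a thin neighbourhood of a compact subset of $H_a$. With $\hat f(p)=\int e^{ip\cdot x}f(x)\,dx$, put
\begin{gather*}
F_\tau=\int f_\tau(x)F(x)\,dx,\qquad \hat f_\tau=e^{i\tau h_W}\hat f,\\
h_W(p)=\sqrt{(p^0)^2-(p^1)^2}-\sqrt{m_a^2+p_\perp^2}.
\end{gather*}
Then $F_\tau\Omega=\hat f(P)F\Omega$ lies in $\Hone_a$ and does not depend on $\tau$. The norm of $F_\tau$ is polynomially bounded.

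By non-stationary phase, $f_\tau$ is concentrated at $\tau$ times the set of \emph{velocities} $\nabla h_W(\operatorname{supp}\hat f)$, up to rapidly decreasing tails. The component of $\nabla h_W$ in the boost plane is $(\cosh\vartheta_W,\sinh\vartheta_W)$. Thus the difference of two velocities lies in $W$ if the first rapidity is the larger one. Let $F\in\cF(W)$ and $G\in\cF(W)'$, and suppose that all differences between velocities of $F_\tau$ and of $G_\tau$ lie in $W$. Since $[F(x),G(y)]=0$ for $x-y\in\overline W$, we get, for $e\in W$ and all $n$,
\begin{equation}\label{comm}
\|[F_\tau(\lambda e),G_\tau]\|\le C_n(1+\tau+\lambda)^{-n},\qquad\tau,\lambda\ge0 .
\end{equation}
The same holds with either operator replaced by its adjoint. We write $\simeq$ for equality up to terms decreasing faster than every power of $\tau$.

\begin{Lem}\label{HR}
For each box $Q$ for $W$ there is an isometry $\Pout_W:\cH(Q)\to\cH$ with
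\[
\Pout_W(\xi_1\otimes\dots\otimes\xi_N)=\lim_{\tau\to\infty}F_{1,\tau}\cdots F_{N-1,\tau}\,\xi_N
\]
whenever $\xi_i=F_{i,\tau}\Omega$ with $F_i\in\cF(W)$ for $i<N$, and $\xi_i=G_{i,\tau}\Omega$ with $G_i\in\cF(W)'$ for $i>1$. Here the $i$-th test functions meet $H_{a_i}$ only within $Q_i$. These isometries intertwine $U(x)$ and $\Delta_W^{it}$ with their tensor powers. For $N=2$ and $e\in W$,
\begin{equation}\label{far}
\Pout_W(U(\lambda e)\xi_1\otimes\xi_2)-F_{1,0}(\lambda e)\,\xi_2\longrightarrow0\qquad(\lambda\to\infty).
\end{equation}
\end{Lem}

\begin{proof}
The admissible product vectors are total. Indeed, for every $F\in\cF(W)$ which is entire for the modular group there is $G\in\cF(W)'$ with $G\Omega=F\Omega$. Repeated use of \eqref{comm} gives, for every $k$,
\[
F_{1,\tau}\cdots F_{N-1,\tau}\,\xi_N\simeq F_{1,\tau}\cdots F_{k-1,\tau}\,G_{N,\tau}\cdots G_{k+1,\tau}\,\xi_k .
\]
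Differentiating $F_{k,\tau}$ multiplies $\hat f_k$ by $ih_W$, which replaces $\xi_k$ by $0$. So the derivative of the left side is $\simeq0$. The limit, which we call $\Psi(\xi_1,\dots,\xi_N)$, is therefore attained rapidly and depends only on the $\xi_k$.

Let $\eta_1,\dots,\eta_N$ be a second admissible family. The difference of two points of one hyperboloid is space-like or zero. For thin supports, (A1) thus gives $F_{1,\tau}^*\eta_1=\langle\xi_1,\eta_1\rangle\Omega$. Using the above formula with $k=N$ and $k=1$, we obtain
\begin{equation}\label{create}
\begin{split}
F_{1,\tau}\Psi(\xi_2,\dots,\xi_N)&\simeq\Psi(\xi_1,\dots,\xi_N),\\
F_{1,\tau}^*\Psi(\eta_1,\dots,\eta_N)&\simeq\langle\xi_1,\eta_1\rangle\,\Psi(\eta_2,\dots,\eta_N).
\end{split}
\end{equation}
In the same way, $G_{N,\tau}$ creates the last particle and its adjoint removes it. By induction the scalar products factorize, which gives the isometry.

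Conjugation by $U(x)$ or $\Delta_W^{it}$ maps the operators $F_\tau,G_\tau$ to operators of the same kind, by \eqref{borchers} and the boost invariance of $h_W$. This is the intertwining property. Finally, the $\tau$-derivative of $F_{1,\tau}(\lambda e)\xi_2$ is $[\dot F_{1,\tau}(\lambda e),G_{2,\tau}]\Omega$, and integrating \eqref{comm} yields \eqref{far}.
\end{proof}

The limit $\tau\to-\infty$ gives isometries $\Pin_W$ with the same properties. They are defined on boxes with increasing rapidities. In particular, $\Pout_W$ and $\Pin_{W'}$ are defined on the same boxes. A non-zero $\psi\in\cH(Q_1\times Q_2)$ passes freely if
\begin{equation}\label{free}
\Pin_{W'}f\psi=\Pout_Wf\psi\qquad\text{for all }f\in L^\infty(Q_1\times Q_2).
\end{equation}

We need one geometric fact. For non-parallel momenta $p,q$, the set of wedge regions with $\vartheta_W(p)>\vartheta_W(q)$ is connected. To see this, describe the region by its future null edge directions $(1,\vec n_+)$ and $(1,\vec n_-)$ in the rest frame of $q$. The inequality becomes $\vec p\cdot\vec n_+>\vec p\cdot\vec n_-$, and the two unit vectors can be moved monotonically to opposite poles.

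\begin{Lem}\label{change}
The following statements hold for $\Phi=\Pout$ and for $\Phi=\Pin$.
\begin{itemize}
\item[(a)] On a fixed box, $\Phi_W$ is locally constant in $W$.
\item[(b)] If $\xi,\eta$ have charges $\gamma,\delta$, then $\Phi_{W'}(\eta\otimes\xi)=\eps(\delta,\gamma)\Phi_W(\xi\otimes\eta)$. Hence $\Phi_{W''}=M(\gamma,\delta)\Phi_W$ on these two-particle states.
\item[(c)] $V\Phi_W=\Phi_{\Lambda W}V^{\otimes N}$ for all $(V,\Lambda)\in\cG$ and all $W$.
\end{itemize}
\end{Lem}

\begin{proof}
We treat $\Pout$. Suppose that the $W_0$-rapidities on $\overline{Q_1}$ exceed those on $\overline{Q_2},\dots,\overline{Q_N}$. Let $W,\hat W$ be close to $W_0$, and suppose that for each of them the sets $Q_i$, in a suitable order, form a box. By (F2) we may take $F_1\in\cF(W)\cap\cF(\hat W)$. We form $F_{1,\tau}$ with $h_{\hat W}$. Its velocities are close to those given by $h_W$, so the second relation in \eqref{create} still holds for the states belonging to $W$. Together with the first relation for $\hat W$, this gives
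\begin{equation}\label{peel}
\langle\Phi_{\hat W}(\xi\otimes\psi),\Phi_W(\eta\otimes\chi)\rangle=\langle\xi,\eta\rangle\,\langle\Phi_{\hat W}\psi,\Phi_W\chi\rangle .
\end{equation}
The same neighbourhood of $W_0$ serves for all subsets of the $Q_i$. Using (F2) for the commutants, we can likewise remove a particle whose rapidities lie below all others.

(a) Removing all particles gives $\Phi_{\hat W}^*\Phi_W=1$. Hence the two isometries agree.

(b) Let $\xi=F_\tau\Omega$ and $\eta=G_\tau\Omega$ with $F\in\cF(W)$ and $G\in\cF(W')$. The Klein transforms show that Lemma \ref{HR} applies to both $F_\tau\eta$ and $G_\tau\xi$. By (F3), $G_\tau F_\tau\Omega\simeq\eps(\delta,\gamma)F_\tau G_\tau\Omega$.

(c) Call $(W,\hat W,\bp)$ \emph{regular} if the momenta $\bp=(p_1,\dots,p_N)$ are pairwise non-parallel and there is a path from $W$ to $\hat W$ with the following property: the rapidities are distinct along the path, except at finitely many interior points, at each of which just one pair coincides. For given $W,\hat W$, almost every $\bp$ is regular. Indeed, take a real-analytic path. Two simultaneous coincidences define a set of codimension two in the product of the path with momentum space, and this set projects to a null set.

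For a regular triple we claim that, on a box around $\bp$,
\begin{equation}\label{wall}
\Phi_W=c\,\Phi_{\hat W}\,\pi ,
\end{equation}
where $\pi$ reorders the factors and $c$ is a phase. For $N=2$ this follows from (a), (b) and the connectedness noted above. For general $N$, by (a) it suffices to consider two wedges close to one exceptional point of the path. By \eqref{peel} and its counterpart, the scalar product of the two scattering states reduces to that of the exceptional pair, which proves \eqref{wall}.

By (a), $c$ is locally constant on the set of regular triples. This set is $\tL$-invariant and $\tL$ is connected, so $c$ is $\tL$-invariant. Now let $(V,\Lambda)$ belong to the modular group of $\hat W$. Lemma \ref{HR} and \eqref{wall} give
\[
V\Phi_W=c\,\Phi_{\hat W}\,\pi\,V^{\otimes N}=\Phi_{\Lambda W}V^{\otimes N}
\]
on small boxes around almost every $\bp$, and hence on every box. These elements and the translations generate $\cG$.
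\end{proof}

The next lemma is the Aharonov--Bohm effect: the phase at large impact parameter depends on the side on which the particles pass each other.

\begin{Lem}\label{AB}
Let $p\in H_a$ and $q\in H_b$ satisfy $\vartheta_W(p)>\vartheta_W(q)$. There are a box $Q\ni(p,q)$ and a vector $e$ such that, for $\psi\in\cH(Q)$ and $\psi_\lambda=(U(\lambda e)\otimes1)\psi$,
\[
\lim_{\lambda\to+\infty}\big(\Pin_{W'}-\Pout_W\big)\psi_\lambda=0,\qquad
\lim_{\lambda\to-\infty}\big(\Pin_{W'}-M(\gamma_a,\gamma_b)\Pout_W\big)\psi_\lambda=0 .
\]
\end{Lem}

\begin{proof}
Pass to a frame in which $p+q$ is at rest and $\vec p$ points along the $x^1$-axis, and put $W_\varphi=r(\varphi)W_*$. The frame can be chosen such that $W$ and $W_*$ lie in the same component of $\{\vartheta(p)>\vartheta(q)\}$. By Lemma \ref{change}(a), near $(p,q)$ we have $\Pout_W=\Pout_{W_\varphi}$ for $|\varphi|<\pi/2$, and $\Pin_{W'}=\Pin_{W_\varphi}$ for $|\varphi-\pi|<\pi/2$.

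Let $e$ be the unit vector along the $x^2$-axis, and let $\alpha>0$ be small. The wedges $W_{\pi/2\mp\alpha}$ both contain $e$. By (F2), the intersection of their algebras and the intersection of their commutants are both cyclic. Choosing $F_1$ and $G_2$ from these, \eqref{far} shows that $\Pout_{W_{\pi/2-\alpha}}\psi_\lambda$ and $\Pin_{W_{\pi/2+\alpha}}\psi_\lambda$ have the same asymptotic form as $\lambda\to+\infty$. This gives the first limit on a total set of $\psi$, and hence for all $\psi$.

For $\lambda\to-\infty$, the same argument compares $\Pout_{W_{-\pi/2+\alpha}}$ with $\Pin_{W_{-\pi/2-\alpha}}$. Since $W_{3\pi/2-\alpha}=W_{-\pi/2-\alpha}''$, Lemma \ref{change}(b) supplies the monodromy.
\end{proof}

\begin{Cor}\label{anyon}
If $M(\gamma_a,\gamma_b)\ne1$, then $a$ and $b$ interact. In particular, the list $\{a,\bar a\}$ satisfies (A3) if $\omega_{\gamma_a}\ne\pm1$.
\end{Cor}

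\begin{proof}
If some wave function passes freely, then so does one supported in a box as in Lemma \ref{AB}. Equation \eqref{free} applies to all $\psi_\lambda$, and the second limit gives $M(\gamma_a,\gamma_b)=1$. For the last statement, note that $M(\gamma,\pm\gamma)=\omega_\gamma^{\pm2}$.
\end{proof}

\section{The Poincar\'e Group on the Single Particle Space}\label{sec4}

From now on we also assume (A3). An element $k\in\cK$ acts on $\Hone_a$ as a measurable function $k(p)$ with values in the unitary $n_a\times n_a$ matrices. Conjugation by $(V,\Lambda)\in\cG$ transforms the pointwise trace of a matrix function as a scalar function on momentum space.

\begin{Lem}\label{trace}
If $a$ and $b$ interact and $k\in\cK$, then $\tr k(p)\,\tr k(q)$ is, almost everywhere on $H_a\times H_b$, a function of $p+q$.
\end{Lem}

\begin{proof}
The operators $k\otimes k$, $k\in\cK$, generate a von Neumann algebra of matrix functions on $H_a\times H_b$. Its center $\fZ$ contains the bounded functions of $p+q$. By Dixmier's approximation theorem, the norm closed convex hull of the unitary conjugates of any element meets $\fZ$. The pointwise trace is constant on this hull. So it suffices to show that $\tr z$ is a function of $p+q$ for $z\in\fZ$.

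The group $\cG$ acts on $\fZ$ by conjugation, and $\cK$ acts trivially. This gives an action of $\tL$, which is continuous by ($*$). Choose a separable, invariant, weakly dense unital $C^*$-subalgebra $\fZ_0$ on which the action is norm continuous, and which contains the $C_0$-functions of $p+q$.

Let $\bp_\nu$ be the pair of momenta along the $x^1$-axis, with $p^1>0$, whose sum is $(\nu,\vec0\,)$. Up to a null set, $H_a\times H_b$ is the union of the orbits $\tL\bp_\nu$. For $z\in\fZ_0$, the function $\tr z$ is a uniform limit of its convolutions over $\tL$, and so has a version which is continuous on almost every orbit. By separability we obtain functionals $\tau_\bp$ on $\fZ_0$, defined for all $\bp$ in almost every orbit, with
\[
\tau_\bp(z)=\tr z(\bp)\ \text{ a.e.},\qquad\tau_{\Lambda\bp}=\Lambda\tau_\bp .
\]
Each $\tau_\bp$ is a sum of $n_an_b$ characters of $\fZ_0$, all of which take the value $p+q$ on the total momentum. This holds almost everywhere and extends along the orbits by continuity.

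Let $R\subset\tL$ be the rotation group. Suppose first that, for almost all $\nu$, every character in $\tau_{\bp_\nu}$ is fixed by $R$. Then $\tau_\bp$ depends only on $p+q$, and the assertion follows by weak density.

Otherwise there is a set $\Sigma$ of positive measure and a measurable choice of characters $\chi_\nu$ in $\tau_{\bp_\nu}$, $\nu\in\Sigma$, which are not fixed by $R$. The stabilizer of $\chi_\nu$ is a proper closed subgroup of the connected group $R$. It contains the identity component of the stabilizer of $\bp_\nu$, because that component permutes finitely many characters. Since $\mathfrak{so}(d-2)$ is a maximal subalgebra of $\mathfrak{so}(d-1)$, the two stabilizers have the same identity component. After shrinking $\Sigma$, we therefore find a neighbourhood $\mathcal V$ of $1$ in $\tL$ such that
\[
\chi(\Lambda\bp_\nu):=\Lambda\chi_\nu\qquad(\Lambda\in\mathcal V,\ \nu\in\Sigma)
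\]
is a well-defined, injective Borel map on a set $Y$ of positive measure. We may assume that $Y$ lies in a box $Q$ as in Lemma \ref{AB}, with $W=W_*$.

Let $E\ne0$ be the projection whose value at $\bp\in Y$ is the joint eigenprojection of $\fZ_0$ for the character $\chi(\bp)$, and which vanishes outside $Y$. It commutes with $\fZ$. By injectivity, every bounded Borel function $f$ on $Y$ is a bounded Borel function of $\chi$. Hence $fE=zE$ for some $z\in\fZ$.

By Lemma \ref{change}(c), the operator $S=(\Pout_W)^*\Pin_{W'}$ on $\cH(Q)$ commutes with all $k\otimes k$, and so with $\fZ$. Thus $ESE$ commutes with all functions of the two momenta. For $\psi$ in the range of $E$, Lemma \ref{AB} now gives
\[
\langle\psi,S\psi\rangle=\lim_{\lambda\to+\infty}\langle\psi_\lambda,S\psi_\lambda\rangle=\|\psi\|^2 .
\]
So $\Pin_{W'}\psi=\Pout_W\psi$ on the range of $E$. This range is invariant under all $f$. Its non-zero vectors therefore pass freely, contrary to the hypothesis.
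\end{proof}

\begin{Prop}\label{rep}
The translations on $\Hone$ extend to a continuous unitary representation $U_1$ of $\tP$ which preserves each $\Hone_a$. There is a finite-dimensional $*$-algebra $\fB$ commuting with $U_1$ such that, on $\Hone$,
\begin{equation}\label{screw}
\Delta_W^{-it/2\pi}=U(v_W(t))\,e^{itB_W}\,U_1(\Lambda_W(t)),\qquad v_W(t)=\int_0^t\Lambda_W(t')v_W\,dt',
\end{equation}
with $v_W\in\RR^d$ and $B_W=B_W^*\in\fB$.
\end{Prop}

\begin{proof}
Let $k\in\cK$. We apply Lemma \ref{trace} with $a=b$ to all powers of $k$. By Lemma \ref{coll} in Appendix \ref{appB}, there is $x_a\in\RR^d$ such that $e^{-ix_a\cdot p}k(p)$ has constant spectrum on $H_a$.

If $a$ and $b$ interact, Lemma \ref{trace} and Newton's identities show that $\det(k(p)\otimes k(q))$ is a function of $p+q$. Then so is $(x_a-x_b)\cdot p$. This means that $x_a-x_b$ lies in the span of $p$ and $q$ for all non-parallel $p,q$, and hence $x_a=x_b$. By (A3), all $x_a$ are equal to one vector $x(k)$. It can be read off from $\det k(p)$, so $k\mapsto x(k)$ is a homomorphism, and its kernel $\cK_0$ is normal in $\cG$.

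Let $\fB$ be the linear span of $\cK_0$ on $\Hone$. For $k,k'\in\cK_0$, the function $\tr k(p)^*k'(p)$ is constant on each $H_a$. Gram matrices can thus be evaluated at one point of each hyperboloid, and $\dim\fB\le\sum_an_a^2$. All elements of $\fB$ have constant trace on each $H_a$, so $\fB$ contains no non-trivial translation.

Let $\hat\cG$ be generated by the restriction of $\cG$ to $\Hone$ and by the unitary group of $\fB$. We give it the product of the strong operator topology and the topology of $\tL$. The kernel of $\hat\cG\to\tL$ is the direct product of $\RR^d$ and the unitary group of $\fB$. It carries its usual topology, since the latter group is compact and $U(x)\to0$ weakly on $\Hone$ as $x\to\infty$. By ($*$), the projection has a continuous local section. So $\hat\cG$ is locally Euclidean, and hence a Lie group \cite{MZ}.

A finite-dimensional extension of a semisimple Lie algebra splits. The splitting integrates to a homomorphism $U_1$ on $\tL$, which together with the translations represents $\tP$. Conjugation by $U_1(\Lambda)$ preserves the trace scalar product on $\fB$. Since $\tL$ has no non-trivial finite-dimensional unitary representations, $U_1$ commutes with $\fB$. Finally, the modular group of $W$ is a continuous one-parameter subgroup of $\hat\cG$ lying over $\Lambda_W(t)$. Its generator therefore has the form $X_W+v_W+iB_W$, which is \eqref{screw}.
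\end{proof}

\section{The Spin-Statistics Theorem}\label{sec5}

Decompose $v_W=c_W-X_Wx_W$, with $x_W$ in the boost plane and $c_W$ along the edge of $W$. Then
\[
v_W(t)=x_W-\Lambda_W(t)x_W+tc_W .
\]
So $x_W$ displaces the edge, while $c_W$ turns the boost into a screw motion. We shall show that $c_W$ and $B_W$ vanish. No continuity in $W$ is known at this point, and we begin with a substitute.

\begin{Lem}\label{bounded}
$v_W$ and $B_W$ are locally bounded functions of $W$.
\end{Lem}

\begin{proof}
Suppose that $W_n\to W$ and $R_n=|v_{W_n}|+\|B_{W_n}\|\to\infty$. We may assume that $v_{W_n}/R_n\to v$ and $B_{W_n}/R_n\to B$, with $|v|+\|B\|=1$. Write $\Delta_{W_n}=e^{-2\pi K_n}$ on $\Hone$. By \eqref{screw}, $e^{itK_n/R_n}$ converges strongly to $e^{it(v\cdot P+B)}$.

For $F$ in the intersection (F2) and $\xi=E^{(1)}F\Omega$, we have $\|e^{-\pi K_n}\xi\|\le\|F^*\Omega\|$ for large $n$. Hence the spectral measure of $v\cdot P+B$ in $\xi$ is supported in $[0,\infty)$. These $\xi$ are dense, so $v\cdot P+B\ge0$. The commutants give the opposite inequality. As $B$ is bounded, $v\cdot P+B=0$ forces $v=0$ and $B=0$, a contradiction.
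\end{proof}

Let $\cH^{\rm loc}$ be the space of locally square integrable single particle wave functions. Let $F\in\cF(W)$, and put $\xi=E^{(1)}F\Omega$ and $\xi^\dagger=E^{(1)}F^*\Omega$. Then $\Delta_W^{1/2}\xi=J_W\xi^\dagger$. The function $v_W(t)$ is entire. So \eqref{screw} shows that $t\mapsto U_1(\Lambda_W(t))\xi$ extends to a continuous $\cH^{\rm loc}$-valued function on the strip $0\le\operatorname{Im}z\le\pi$, holomorphic in the interior. Since $v_W(i\pi)=2x_W+i\pi c_W$, its value at $z=i\pi$ is
\begin{equation}\label{bv}
\xi^W=e^{\pi(c_W\cdot P+B_W)}\hat J_W\,\xi^\dagger,\qquad\hat J_W:=U(-x_W)J_WU(x_W).
\end{equation}

\begin{Lem}\label{transport}
Let $F$ lie in the algebras of all wedges in a neighbourhood of $W$. Then, for $g\in\tL$ in a neighbourhood of $1$ which depends only on that of $W$,
\[
\xi^{gW}=U_1\big(g\,\sigma_W(g)^{-1}\big)\,\xi^W .
\]
\end{Lem}

\begin{proof}
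Let $g_u=\exp uX$ for $0\le u\le1$ and small $X$. For real $t$ put
\[
\psi(u,t)=U_1(\Lambda_W(t)g_u^{-1})\xi=U_1(g_u)^{-1}U_1(\Lambda_{g_uW}(t))\xi .
\]
This extends to the strip in $t$. By Lemma \ref{bounded}, the extension is locally bounded in $\cH^{\rm loc}$, uniformly in $u$.

Let $\chi$ be a smooth vector for $U_1|_{\tL}$ with compact momentum support. Write $\operatorname{Ad}\Lambda_W(z)X=\sum_i\lambda_i(z)X_i$, with a basis $X_i$ and entire functions $\lambda_i$. For real $z$ we have
\[
\langle\chi,\psi(u,z)-\psi(0,z)\rangle=\sum_i\lambda_i(z)\int_0^u\langle dU_1(X_i)\chi,\psi(u',z)\rangle\,du' .
\]
The integrands are continuous in $u'$ for real $z$. By the uniform bound and the two-constants theorem, they are also continuous in $u'$ for $z$ in the open strip. Both sides are then holomorphic in the strip and, by dominated convergence, continuous on its closure. So the identity holds at $z=i\pi$.

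There $\operatorname{Ad}\Lambda_W(i\pi)X=\sigma_W(X)$, and the identity says that
\[
\partial_u\psi(u,i\pi)=-dU_1(\sigma_WX)\,\psi(u,i\pi)
\]
when paired with any $\chi$. It follows that $\langle U_1(\sigma_Wg_u)^{-1}\chi,\psi(u,i\pi)\rangle$ has derivative zero. The vectors $\chi$ separate the points of $\cH^{\rm loc}$, and $\psi(u,i\pi)=U_1(g_u)^{-1}\xi^{g_uW}$. This proves the claim.
\end{proof}

\begin{Prop}\label{BW1}
For all $W$ we have $c_W=0$ and $B_W=0$. Thus, on $\Hone$,
\begin{equation}\label{BWone}
\Delta_W^{-it/2\pi}=U(x_W)\,U_1(\Lambda_W(t))\,U(-x_W),
\end{equation}
with $x_W$ locally bounded. Moreover, on $\Hone$,
\begin{equation}\label{Js}
\hat J_{gW}=U_1\big(g\,\sigma_W(g)^{-1}\big)\hat J_W\quad(g\text{ near }1),\qquad\hat J_{W'}=\Theta\hat J_W,
\end{equation}
where $\Theta$ acts on $\cH_\gamma$ as $\omega_\gamma$.
\end{Prop}

\begin{proof}
Put $g'=g\,\sigma_W(g)^{-1}$, which acts on Minkowski space as $j_{gW}j_W$. Insert \eqref{bv} into Lemma \ref{transport}. The vectors $\xi^\dagger$ are dense by (F2), so
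\[
e^{\pi(c_{gW}\cdot P+B_{gW})}\hat J_{gW}=e^{\pi(g'c_W\cdot P+B_W)}\,U_1(g')\hat J_W
\]
as maps from $\Hone$ to $\cH^{\rm loc}$. The exponentials are positive matrix functions, and they differ by a unitary factor. So they coincide. This gives the first relation in \eqref{Js}, and also
\[
B_{gW}=B_W,\qquad c_{gW}=j_{gW}j_Wc_W=j_{gW}c_W .
\]
Since $j_{gW}$ fixes $c_{gW}$, we get $c_W=c_{gW}$. Thus $c_W$ lies along the edges of all wedges near $W$, and must vanish. The manifold of wedges is connected, so $B_W=B$ is independent of $W$.

Now let $G\in\cF_\gamma(W')$, $\xi=E^{(1)}G\Omega$ and $\xi^\dagger=E^{(1)}G^*\Omega$. The Tomita operator of $\cF(W)'$ is $J_W\Delta_W^{-1/2}$. So \eqref{klein} gives $\Delta_W^{-1/2}\xi=\omega_\gamma J_W\xi^\dagger$. Since $\Lambda_{W'}(t)=\Lambda_W(-t)$, we can compute $\xi^{W'}$ either from \eqref{bv} for $W'$, or by continuing \eqref{screw} for $W$ to $t=-i\pi$. This yields
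\[
e^{\pi B}\hat J_{W'}\xi^\dagger=e^{-\pi B}\,\Theta\hat J_W\xi^\dagger .
\]
The $\xi^\dagger$ are total. Hence $e^{2\pi B}$ is unitary, so $B=0$, and the second relation in \eqref{Js} follows.
\end{proof}

By \eqref{BWone}, the restriction of $\cG$ to $\Hone$ consists exactly of the pairs $(U_1(x,\Lambda),\Lambda)$. Lemma \ref{change}(c) then shows that all scattering amplitudes are invariant under $U_1$. Each $\Hone_a$ is a finite sum of Wigner representations of mass $m_a$, and we can now speak of its spins.

\begin{Thm}[Spin-Statistics Theorem]\label{T1}
Assume (F1)--(F3) and (A1)--(A3). Then every spin $s$ occurring in $\Hone_a$ satisfies
\[
e^{2\pi is}=\omega_{\gamma_a},\qquad\text{that is,}\qquad U_1(r(2\pi))=\Theta .
\]
The antiunitary operator $\hat J_W$ maps $\Hone_a$ onto $\Hone_{\bar a}$, and
\[
\hat J_WU_1(x,\Lambda)\hat J_W=U_1(j_Wx,\sigma_W\Lambda).
\]
If $\omega_{\gamma_a}\ne\pm1$, these conclusions hold for $a$ and $\bar a$ without assumption (A3).
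\end{Thm}

\begin{proof}
Let $W_\varphi=r(\varphi)W_*$. Each $\sigma_{W_\varphi}$ inverts the rotations $r(\cdot)$. By the first relation in \eqref{Js}, $U_1(r(-2\varphi))\hat J_{W_\varphi}$ is locally constant in $\varphi$. Hence $\hat J_{W_*'}=U_1(r(2\pi))\hat J_{W_*}$, and the second relation gives $U_1(r(2\pi))=\Theta$.

Next let $X$ be small with $\sigma_WX=-X$, and put $g=\exp(X/2)$. Then \eqref{Js} and $\hat J_{gW}^2=1$ give $\hat J_WU_1(\exp X)\hat J_W=U_1(\exp(-X))$. Such elements $\exp X$ generate $\tL$. Together with \eqref{borchers}, this proves the second assertion. The last one is Corollary \ref{anyon}.
\end{proof}

\section{The Covariance Theorem}\label{sec6}

A statement about modular operators does not by itself say how operators are localized. The passage is made by the following lemma.

\begin{Lem}\label{affil}
Let $\Omega$ be cyclic and separating for a von Neumann algebra $\mathcal M$ with modular operator $\Delta$. Let $A$ be a bounded operator with $A\Omega\in D(\Delta^{1/2})$. If $A$ commutes with a subalgebra of $\mathcal M'$ for which $\Omega$ is cyclic, then $A\in\mathcal M$.
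\end{Lem}

\begin{proof}
There is a closed operator $T$ affiliated with $\mathcal M$ such that $T\Omega=A\Omega$ \cite[Prop.~2.5.9]{BR}. For $C$ in the subalgebra, $TC\Omega=CA\Omega=AC\Omega$. So the closed operator $T$ agrees with the bounded operator $A$ on a dense set, and $T=A$.
\end{proof}

We also use the following consequence of Takesaki's theorem \cite{Ta}. A von Neumann subalgebra of $\mathcal M$ which is invariant under the modular group, and for which $\Omega$ is cyclic, equals $\mathcal M$.

\begin{Thm}[Covariance Theorem]\label{T2}
Assume (F1)--(F3) and (A1)--(A4). Then the translations extend to a continuous unitary representation $U$ of $\tP$ on $\cH$ which fixes $\Omega$. The algebras $\cN(W+x):=\cF(W+x-x_W)$ have the following properties.
\begin{itemize}
\item[(i)] $U(\Lambda)\,\cN(W+x)\,U(\Lambda)^*=\cN(\Lambda W+\Lambda x)$.
\item[(ii)] The modular group of $\cN(W)$ is $U(\Lambda_W(-2\pi t))$.
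\item[(iii)] $\cN(W)'$ is generated by the Klein transforms of the elements of $\cN(W')$.
\item[(iv)] $U(r(2\pi))=\Theta$, and $\hat J_WU(x,\Lambda)\hat J_W=U(j_Wx,\sigma_W\Lambda)$ on all of $\cH$.
\end{itemize}
\end{Thm}

\begin{proof}
By Lemma \ref{change}(c) and (A4), an element of $\cK$ which is trivial on $\Hone$ is trivial on $\cH$. So restriction to $\Hone$ is an isomorphism from $\cG$ onto $\tP$. Its inverse is a representation $U$. By \eqref{BWone},
\[
U(\Lambda_W(t))=U(-x_W)\,\Delta_W^{-it/2\pi}\,U(x_W).
\]
This is (ii), and with ($*$) it shows that $U$ is continuous.

Since $x_W$ is locally bounded, every wedge has a neighbourhood $\cU$ and a vector $e$ such that
\[
\cF(W+e)\subset\cN(W)\subset\cF(W-e)\qquad(W\in\cU).
\]
After shrinking $\cU$, both $\bigcap_{\cU}\cN(W)$ and $\bigcap_{\cU}\cN(W)'$ are therefore cyclic.

Let $\Lambda=\Lambda_{W_0}(t)$, and suppose that $W_0$, $W$ and $\Lambda W$ lie in $\cU$. Take $F\in\cN(W_0)\cap\cN(W)$ and put $A=U(\Lambda)FU(\Lambda)^*$. By (ii), $A\in\cN(W_0)$. Hence $A$ commutes with the cyclic algebra $\cN(W_0)'\cap\cN(\Lambda W)'$. Again by (ii), the algebras $U(\Lambda)\cN(W)U(\Lambda)^*$ and $\cN(\Lambda W)$ have the same modular operator, and $A\Omega$ lies in the domain of its square root. Lemma \ref{affil} gives $A\in\cN(\Lambda W)$.

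The intersection of the two algebras thus contains all these $A$, and so is cyclic. It is also invariant under their common modular group. Therefore
\[
U(\Lambda)\cN(W)U(\Lambda)^*=\cN(\Lambda W).
\]
By ($*$), for each $W$ this relation holds for all $\Lambda$ near $1$. So $U(\Lambda)^*\cN(\Lambda W)U(\Lambda)$ is locally constant on $\tL$, hence constant. This is (i).

Let $G\in\cN(W')$ have definite charge. Then $G^\kappa$ commutes with $\cF(W+x)$ for $x$ deep inside $W$, which is a cyclic subalgebra of $\cN(W)$. By (ii), $\cN(W')$ and $\cN(W)'$ have the same modular operator. So Lemma \ref{affil} gives $G^\kappa\in\cN(W)'$. These operators generate a cyclic, boost invariant algebra, which proves (iii).

For (iv), we repeat the proofs of Lemma \ref{transport}, of \eqref{Js} and of Theorem \ref{T1} for the net $\cN$. Now $v_W=B_W=0$, so they apply on $\cH$ itself in place of $\cH^{\rm loc}$.
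\end{proof}

If only $\cH_0$ is spanned by scattering states, the same proof gives the theorem for the neutral algebras on $\cH_0$.

It remains to remove the displacements. By an \emph{additive net of local observables} we mean a local, translation covariant net $\mathcal O\mapsto\cA(\mathcal O)$ on bounded open regions with three properties:
\begin{itemize}
\item $\cA(\mathcal O)\subset\cF_0(W+x)$ whenever $\mathcal O\subset W+x$;
\item $\cA(\mathcal O)$ is generated by the algebras of any open covering of $\mathcal O$ by subsets;
\item $\cA(\mathcal O)\Omega$ is dense in $\cH_0$.
\end{itemize}
We use Kuckert's empty-intersection theorem \cite{Ku} for this net on $\cH_0$. Let $A$ be a non-scalar operator in $\cA(\mathcal O')'$ for some double cone $\mathcal O$. Suppose that $A$ commutes with the observables in the causal complements of finitely many translated wedges. The theorem states that the closures of these wedges then have a common point.

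\begin{Cor}\label{additive}
In the situation of Theorem \ref{T2}, suppose that there is an additive net of local observables. Then $U$ can be chosen such that (i)--(iv) hold with $\cN=\cF$. If the neutral wedge algebras are generated by this net, then the dual net $\mathcal O\mapsto\cA(\mathcal O')'$ on $\cH_0$ is Poincar\'e covariant. In particular, so is $\cA$ on double cones if it is Haag dual.
\end{Cor}

\begin{proof}
Fix $\Lambda$ and put $y_W=\Lambda x_W-x_{\Lambda W}$. Let $A$ be a non-scalar observable in a small double cone $\mathcal O$ around the origin. By (i),
\[
U(\Lambda)AU(\Lambda)^*\in\cF_0(\Lambda W+y_W+\Lambda x)\qquad\text{whenever }\mathcal O\subset W+x .
\]
Apply this first to a compact family of wedges $\Lambda W$ covering all spatial directions of one frame. The $y_W$ are bounded on this family. By additivity, the operator commutes with all observables space-like to some double cone.

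Kuckert's theorem and compactness now give a point common to the closures of all the above wedges. Shrinking $\mathcal O$ to the origin, we find a point $y(\Lambda)$ with
\[
y(\Lambda)-y_W\in\overline{\Lambda W}\qquad\text{for all }W .
\]
Comparing $W$ and $W'$ yields $y_{W'}-y_W\in\overline{\Lambda W}$. For $\Lambda=\Lambda_W(t)$, this says that $(\Lambda_W(t)-1)(x_{W'}-x_W)\in\overline W$ for all $t$, which forces $x_{W'}=x_W$. So $y_{W'}=y_W$ for every $\Lambda$, and
\[
\Lambda x_W-x_{\Lambda W}\equiv y(\Lambda)\quad\text{modulo the edge of }\Lambda W .
\]

These congruences determine $y(\Lambda)$. They show that $y$ is locally bounded and that $y(\Lambda_1\Lambda_2)=y(\Lambda_1)+\Lambda_1y(\Lambda_2)$. The relation $y(\Lambda^n)=(1+\Lambda+\dots+\Lambda^{n-1})y(\Lambda)$ then implies that $y$ is continuous. By Whitehead's lemma, $y(\Lambda)=\Lambda x_0-x_0$ for some $x_0$.

Taking $\Lambda=\Lambda_W(t)$ once more, we see that $x_W-x_0$ lies on the edge of $W$. Thus $\cF(W)=\cN(W+x_0)$ for all $W$, and we replace $U(\Lambda)$ by $U(x_0)U(\Lambda)U(-x_0)$. The statement on the dual net follows because, by additivity, $\cA(\mathcal O')$ is generated by the wedge algebras it contains.
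\end{proof}

\appendix
\section{Discussion of the Assumptions}

A Haag--Kastler net with the Reeh--Schlieder property satisfies (F1)--(F3) with trivial $\Gamma$ and $\cF(W)=\cA(W)''$. Bose and Fermi fields localized in double cones or space-like cones are covered by $\Gamma=\mathbb Z_2$ and $\eps(\gamma,\delta)=(-1)^{\gamma\delta}$, or by any finer grading. For $d=3$ and general $\eps$ one has the anyonic field algebras of \cite{Re,Mu98}, with Lorentz covariance omitted. The gap (A1) is required only in the neutral sector.

The interaction hypothesis cannot be dropped. Consider a generalized free field of one mass $m>0$, whose two-point function is the invariant one multiplied by an even polynomial which is positive on the mass shell. Its net is additive and satisfies all our assumptions except (A3). For suitable polynomials it violates wedge duality \cite{Y,GY}, and hence the conclusion of Corollary \ref{additive}.

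The displacements in Theorem \ref{T2} cannot be dropped either, unless one knows something about small regions. If $\cN$ is a covariant net satisfying our assumptions and $x_W=x_{W'}$ is any locally bounded function, then $\cF(W)=\cN(W+x_W)$ again satisfies them.

\section{Collision Invariants}\label{appB}

The following lemma is a matrix version of the classical determination of collision invariants in kinetic theory. Let $H$ be a mass hyperboloid in $d\ge3$, regarded as a hyperbolic space. The pairs $(p,q)$ with a given sum above threshold form a connected \emph{collision sphere}: $p$ and $q$ are antipodal points on a geodesic sphere.

\begin{Lem}\label{coll}
Let $k$ be a measurable function from $H$ to the unitary $n\times n$ matrices. Suppose that, for every $j\ge1$, $\tr k(p)^j\,\tr k(q)^j$ is almost everywhere a function of $p+q$. Then there is $x\in\RR^d$ such that the spectrum of $e^{-ix\cdot p}k(p)$, with multiplicities, is almost everywhere constant.
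\end{Lem}

\begin{proof}
\emph{Continuity.} Let $\phi=\tr k^j$ be non-zero in $L^\infty$. Fix $o\in H$, and let $\Lambda_p$ be the pure boost taking $o$ to $p$. Consider the manifold of triples $(y_1,y_2,y_3)$ in $H$ with $o+y_1=y_2+y_3$ and $y_1\ne o$. For a continuous, compactly supported weight $w\ge0$ on it, and for almost all $p$,
\[
\phi(p)\int w\,|\phi(\Lambda_py_1)|^2=\int w\,\overline{\phi(\Lambda_py_1)}\,\phi(\Lambda_py_2)\,\phi(\Lambda_py_3).
\]
Each $y_i$ is an analytic map on this connected manifold whose range has interior points. So the image of the measure $w$ under $y_i$ is absolutely continuous. Since $p\mapsto\phi\circ\Lambda_p$ is bounded and locally continuous in measure, both integrals are continuous in $p$. Near any given point, $w$ can be chosen such that the left integral is positive. Hence $\phi$ has a continuous version, and so does the spectrum of $k$.

\emph{Local form.} On a ball where the number of distinct eigenvalues is maximal, the eigenvalues are continuous functions $e^{i\psi_l(p)}$ of constant multiplicity. The spectrum of $k(p)\otimes k(q)$ is finite and is constant on each collision sphere. By connectedness, each $\psi_l(p)+\psi_{l'}(q)$ is constant on the collision spheres within this ball.

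Take $l=l'$. Convolution over a small neighbourhood of $1$ in $\tL$ preserves this property on a smaller ball, and limits of affine functions are affine. To prove that $\psi_l$ is affine, we may therefore assume that it is smooth. Let $u(p)$ be its gradient. The tangent vectors of the collision sphere at $(p,q)$ are the pairs $(v,-v)$ with $v$ orthogonal to $p$ and $q$. So $u(p)-u(q)$ lies in the span of $p$ and $q$, which means that the lines $u(p)+\RR p$ meet pairwise.

Three pairwise meeting lines with linearly independent directions are concurrent. Hence all these lines pass through one point $x_l$, and $\psi_l(p)=x_l\cdot p+{\rm const}$. For $l\ne l'$, the difference $x_l-x_{l'}$ lies in the span of $p$ and $q$ for all nearby $p\ne q$, and so vanishes. With $x$ the common value, each function $\phi_j(p)=e^{-ijx\cdot p}\tr k(p)^j$ is constant on a ball.

\emph{Propagation.} The product $\phi_j(p)\phi_j(q)$ is again a function of $p+q$. If $p'$ has distance $\rho'$ from a point $o$, then $o+p'=p+q$ for two points $p,q$ at distance $\rho$ from $o$, where $2\cosh\rho=1+\cosh\rho'$. This is the collision in which the energy, measured in the rest frame of $o$, is shared equally. Hence $\phi_j(o)\phi_j(p')=\phi_j(p)\phi_j(q)$.

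Suppose that $\phi_j$ has no zeros on the ball of radius $\rho$ around $o$, or is a non-zero constant there. Then the same is true on the ball of radius $\rho'$, and by iteration on all of $H$. So $\phi_j$ either vanishes identically or has no zeros, and in the second case it is constant. Thus all power sums of $e^{-ix\cdot p}k(p)$ are constant, and the lemma follows.
\end{proof}

\end{document}
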